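\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}

\title{Lightweight Near-Additive Spanners with the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1+\eps,\beta\cdot W(\cdot,\cdot))$-spanner of a weighted graph $G$ is a subgraph $H$ satisfying $d_H(x,y)\le(1+\eps)d_G(x,y)+\beta\cdot W(x,y)$ for all $x,y$, where $W(x,y)$ is the largest edge weight on a shortest $x$-$y$ path. Gitlitz, Neiman and Spence obtained lightness $\Oish(n^{1/k}/\eps)$ and size $O(kn^{1+3/k})$ with $\beta=O(k/\eps)^k$, and asked whether $\beta$ can be improved.

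We obtain $\beta=O(\frac{\log k}{\eps})^{\lfloor\log k\rfloor-1}$ with lightness $O(n^{1/k}/\eps)$ and size $O(n^{1+1/k}\log\frac2\eps)$. For every $k\ge2$, the exponent in $\beta$ is the best possible even in unweighted graphs. If this exponent is increased by $2$, the size drops to $O(n^{1+1/k})$ and the lightness to $O(n^{1/k}+1/\eps)$. In particular, every graph has a near-additive spanner of linear size and lightness $O(1/\eps)$, and we show that this lightness is optimal. For unweighted graphs, our method removes the dependence on $\eps$ from the size bound of Abboud, Bodwin and Pettie, and removes the loss in the exponent from the sublinear additive spanners of Tan and Zhang.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices and positive edge weights. A subgraph $H$ is an \emph{$(\alpha,\beta\cdot W(\cdot,\cdot))$-spanner} of $G$ if all $x,y\in V$ satisfy
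\begin{equation}\label{eq:spanner}
d_H(x,y)\le\alpha\cdot d_G(x,y)+\beta\cdot W(x,y),
\end{equation}
where $W(x,y)$ is the weight of the heaviest edge on a shortest $x$-$y$ path. (Our results hold for any choice of this path.) When $G$ is unweighted we simply speak of an $(\alpha,\beta)$-spanner. The \emph{size} of $H$ is its number of edges, and its \emph{lightness} is $w(H)$ divided by the weight of a minimum spanning tree (MST) of $G$. Spanners with $\alpha=1+\eps$ are called \emph{near-additive}.

For multiplicative spanners ($\beta=0$), lightness is known to cost little more than sparsity. The greedy algorithm gives stretch $2k-1$ and size $O(n^{1+1/k})$~\cite{ADDJS93}. After a long line of work~\cite{CDNS92,ENS15,CW18,FS20,LS23,Bodwin23}, stretch $(2k-1)(1+\eps)$ is known to be attainable with lightness $O(n^{1/k}/\eps)$.

The size of near-additive spanners of unweighted graphs is also well understood. Throughout the paper, logarithms are in base $2$, $k\ge2$ is an integer, and
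\[
h=\lfloor\log k\rfloor,\qquad\text{so that}\qquad 2^h\le k\le 2^{h+1}-1 .
\]
Following~\cite{EP04,TZ06,Pettie09}, Abboud, Bodwin and Pettie~\cite{ABP18} constructed $(1+\eps,O(h/\eps)^{h-1})$-spanners of size $O((h/\eps)^{3/4}hn^{1+1/k})$. They also proved that for fixed $h\ge2$ and $\delta>0$, size $O(n^{1+1/(2^h-1)-\delta})$ forces $\beta=\Omega_h(\eps^{-(h-1)})$ on some large unweighted graphs. For weighted graphs, Elkin, Gitlitz and Neiman~\cite{EGN22} obtained size $O(n^{1+1/k}+n\log k)$ with $\beta=O(h/\eps)^{\log_{4/3}k+O(1)}$, with no bound on the lightness.

The first light near-additive spanners are due to Gitlitz, Neiman and Spence~\cite{GNS24}. They have lightness $\Oish(n^{1/k}/\eps)$ and size $O(kn^{1+3/k})$, but $\beta=O(k/\eps)^k$, so the exponent of $1/\eps$ is exponentially larger than in the lower bound.\footnote{The notation $\Oish(\cdot)$ suppresses factors polylogarithmic in $n$.} Improving the additive stretch was posed there as an open question.

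\subsection{Our Results}

We answer this question with the optimal exponent, and we improve the lightness as well. Constants hidden by $O(\cdot)$ are absolute, and $O(h/\eps)^m$ stands for $C(Ch/\eps)^m$ with an absolute constant $C$.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted graph, let $0<\eps<1$, let $k\ge2$ be an integer, and let $h=\lfloor\log k\rfloor$. Then $G$ has
\begin{enumerate}
\item a $\left(1+\eps,O(\frac h\eps)^{h-1}\cdot W(\cdot,\cdot)\right)$-spanner of size $O(n^{1+1/k}\log\frac2\eps)$ and lightness $O(\frac{n^{1/k}}{\eps})$;
\item a $\left(1+\eps,O(\frac h\eps)^{h+1}\cdot W(\cdot,\cdot)\right)$-spanner of size $O(n^{1+1/k})$ and lightness $O(n^{1/k}+\frac1\eps)$.
\end{enumerate}
\end{theorem}

In an unweighted graph the lightness is the size divided by $n-1$. Since $1/k<1/(2^h-1)$, the lower bound of~\cite{ABP18} shows that the exponent $h-1$ is optimal, even if only the lightness is constrained. The second item improves on~\cite{GNS24} in additive stretch, size and lightness simultaneously. For $k=\lceil\log n\rceil$ it gives size $O(n)$ and lightness $O(1/\eps)$, with $\beta=O(\frac{\log\log n}{\eps})^{\log\log n+O(1)}$. The next theorem shows that for fixed $\eps$, the term $1/\eps$ is needed whenever $\beta=n^{o(1)}$.

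\begin{theorem}\label{thm:lower}
Let $0<\eps\le\frac18$, $\beta\ge1$ and $n>(15\beta/\eps)^{1/(4\eps)}$. There is an $n$-vertex graph whose $(1+\eps,\beta\cdot W(\cdot,\cdot))$-spanners all have lightness $\Omega(1/\eps)$.
\end{theorem}

Our method also gives new bounds for unweighted graphs.

\begin{theorem}\label{thm:unweighted}
For every $0<\eps<1$, every unweighted graph has a $(1+\eps,O(h/\eps)^{h-1})$-spanner of size $O(n^{1+1/k})$. If $h\ge2$, a single subgraph of size $O(kn^{1+1/k})$ is such a spanner for all $0<\eps<1$ simultaneously.
\end{theorem}

The first statement confirms the suggestion in~\cite{ABP18} that the size need not depend on $\eps$. For constant $h\ge2$, the second statement (with $\eps=d^{-1/h}/2$) gives a spanner of size $O(n^{1+1/(2^{h+1}-1)})$ that stretches each distance $d$ to $d+O(d^{1-1/h})$. This matches the emulators of Thorup and Zwick~\cite{TZ06}. The previous bound for spanners was $O(n^{1+(1+\delta)/(2^{h+1}-1)})$ for any constant $\delta>0$~\cite{TZ23}.

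Two questions remain open. The first is whether the additive stretch of the first item of Theorem~\ref{thm:main} can always be combined with the size and lightness of the second. We achieve this for unweighted graphs and for $\eps\ge k^{-O(1)}$, but not in general. The second is efficiency: unlike~\cite{GNS24}, we prove only existence and do not bound the running time.

\subsection{Technical Overview}

The construction of~\cite{GNS24} relies on all Thorup--Zwick bunches having size about $n^{1/k}$, which forces $k$ levels. We do not use bunches. Instead, we maintain a measure $\nu$ on the vertices, with the following property. Every shortest path of length at most $L$ can be replaced by a slightly longer walk, and the edges of this walk that are missing from the spanner cost at most the measure of a nearby ball of radius $3L$.

Our main lemma says that by buying edges of total cost $O(\Delta\cdot\nu(V))$, we can divide $\nu$ by $\Delta$ and make $L$ as large as we like. The price does not depend on the new value of $L$, and hence not on $\eps$. As the measure shrinks, the same budget allows $\Delta$ to be squared in each round, so $h+1$ rounds suffice. The lemma is proved by path buying. Its two key features are that balls are taken in the current spanner rather than in $G$, and that the most expensive path is always handled first.

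The lemma works for arbitrary edge costs. We use it once with cost equal to weight, and once with unit costs. In both cases each scale of $W(x,y)$ needs its own initial measure, and the remaining work is to make these measures summable over the scales. For lightness, we charge them to the decrease in weight along a sequence of ever coarser Steiner trees. For size, we charge them to the points that drop out of a hierarchy of nets.

\subsection{Related Work}

Path buying was introduced in~\cite{BKMP10}. The idea of crossing the middle of a path through two already settled pairs, and paying only for a prefix and a suffix, appears in~\cite{Kavitha17}. It was used recursively by Tan and Zhang~\cite{TZ23}, whose work is the closest to our main lemma. Walks with few missing edges were studied in~\cite{KP22}. Doubly exponential parameters go back to~\cite{EP04,TZ06}, and adjusting them so that the costs of the levels decay geometrically is from~\cite{EN19,HP19}. Amortizing weight over scales by a potential is central to the work on light multiplicative spanners~\cite{CW18,BLW17,LS23}, and reweighting edges to favor a given tree was used in~\cite{BFN19}.

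For purely additive error, \cite{ABHKS21} gave a $(1,(4+\eps)W(\cdot,\cdot))$-spanner of lightness $O_\eps(n^{2/3})$. Recent work on the size of $(\alpha,\beta)$-spanners with larger multiplicative stretch includes~\cite{CL26,Tzalik26}. These results are incomparable to ours.

\section{Preliminaries}

We write $B_H(v,r)=\{u:d_H(u,v)\le r\}$, and $P[u,v]$ for the part of a path $P$ between $u$ and $v$. A \emph{measure} is a function $\nu:V\to\mathbb R_{\ge0}$, extended to sets by summation, and $\one_A$ is the indicator of the set $A$. For $W>0$, the graph $G_W$ consists of all vertices of $G$ and the edges of weight at most $W$. In the upper bounds we assume $\eps\le\frac14$, and rescale $\eps$ by a constant at the end. We set
\[
\sigma=3k,\qquad q=\frac{732h}{\eps},\qquad \Gamma=q^{h-1}.
\]
Since $k<2^{h+1}$, we have $k^{O(1)}\Gamma=O(h/\eps)^{h-1}$. Thus polynomial factors in $k$ can be absorbed into the additive stretch.

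Let $T$ be an MST of $G$. We may assume that $w(T)=n$ and that every edge of $T$ has weight at most $2$. Indeed, subdivide each $e\in T$ into $\lceil w(e)n/w(T)\rceil$ equal parts, which at most doubles the number of vertices, and then rescale. The subdivided tree is still an MST, and $W(x,y)$ does not increase. A spanner of the new graph that contains this tree yields a spanner of the old graph with the same lightness and no more edges.

The greedy $t$-spanner scans the edges in non-decreasing order of weight, and adds $uv$ if the current $u$-$v$ distance exceeds $t\cdot w(uv)$. We use the following bounds.

\begin{theorem}[\cite{ADDJS93,CW18,FS20}; see also \cite{Bodwin23}]\label{thm:greedy}
The greedy $\frac32(2k-1)$-spanner has size $O(n^{1+1/k})$ and lightness $O(n^{1/k})$.
\end{theorem}

Let $H_0$ be the union of this spanner with $T$. Because of the scanning order,
\begin{equation}\label{eq:greedy}
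d_{H_0\cap G_W}(x,y)\le\sigma\cdot d_{G_W}(x,y)\qquad\text{for all }W>0\text{ and }x,y\in V.
\end{equation}

A \emph{$\rho$-net} of a finite metric space is a maximal set of points whose pairwise distances exceed $\rho$. Every point is within distance $\rho$ of the net. The following standard fact (see~\cite[Lemma~1]{GNS24}) holds because the balls of radius $\rho/2$ around the net points are disjoint, and each contains a part of the tree of length $\rho/2$.

\begin{lemma}\label{lem:net}
A $\rho$-net of a weighted tree $S$ has at most $\max\{1,2w(S)/\rho\}$ points.
\end{lemma}

\begin{definition}[Serving a scale]
A subgraph $H\subseteq G$ \emph{$\beta$-serves} the scale $W$ if all $x,y$ that are connected in $G_W$ satisfy
\[
d_{H\cap G_W}(x,y)\le(1+3\eps)\,d_{G_W}(x,y)+\beta W .
\]
\end{definition}

The next definition refers to a weighted graph $F$ on $V$, possibly disconnected, whose edges also have \emph{costs} $c(e)\ge0$, and to a spanning subgraph $H\subseteq F$. An \emph{$(\alpha,b)$-route} from $x$ to $y$ is an $x$-$y$ walk in $F$ of weight at most $\alpha\, d_F(x,y)+b$. Here $\alpha\ge1$ and $b\ge0$. The \emph{debt} of a walk is the total cost, with multiplicity, of its edges outside $H$.

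\begin{definition}[Funding]\label{def:fund}
A measure $\nu$ \emph{funds $H$ with parameters $(\alpha,b,L)$} if, for every shortest path $P$ of $F$ with $w(P)\le L$, the endpoints of $P$ are joined by an $(\alpha,b)$-route of debt at most
\[
\max_{z\in P}\nu(B_H(z,3L)).
\]
An edge $uv$ of $F$ is \emph{$L$-tame} if $d_H(u,v)\le L$ or $c(uv)\le\min\{\nu(B_H(u,3L)),\nu(B_H(v,3L))\}$.
\end{definition}

Both properties are preserved when $H$ or $\nu$ grows.

\section{A lightweight \texorpdfstring{$(1+\eps,O(\frac h\eps)^{h-1})$}{(1+eps, beta)} near-additive spanner}

This section proves Theorem~\ref{thm:main}. The spanner is built in two phases. The first phase (Section~\ref{sec:light}) finds a light subgraph that serves a sufficiently dense set of scales. The second phase (Section~\ref{sec:size}) finds a sparse subgraph of that graph with the same property. Both phases get their stretch from the procedure of Section~\ref{sec:stretch}.

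\subsection{Stretch of the spanner}\label{sec:stretch}

Fix a graph $F$ with costs $c$, and write $d=d_F$. The following is our main lemma.

\begin{lemma}\label{lem:round}
Suppose that $\nu$ funds $H$ with parameters $(\alpha,b,L)$, that all edges of $F$ are $L$-tame, and that $\alpha':=\alpha+3b/L\le2$. Let $\Delta\ge1$ and $L'\ge27L$. Then there is a graph $H'$ with $H\subseteq H'\subseteq F$ and $c(H'\setminus H)=O(\Delta\cdot\nu(V))$, such that $\nu/\Delta$ funds $H'$ with parameters $(\alpha',122L,L')$.
\end{lemma}

\begin{proof}
Note that $b\le L$. Let $B(z)=B_H(z,3L)$ and $m(z)=\nu(B(z))$. These always refer to the initial graph $H$.

\paragraph{A walk along a long path.}
Let $P$ be a shortest path of $F$, of any length, starting at $x$. Split its vertices $z$ into \emph{blocks} according to the value of $\lfloor d(x,z)/L\rfloor$. In each nonempty block choose a vertex maximizing $m$, and call it an \emph{anchor}. Let $U(P)$ be the union of the balls $B(z)$ over the anchors $z$. Then $m(z)\le\nu(U(P))$ for all $z\in P$.

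Cut $P$ at every anchor and at the first and last vertex of every block. A piece of weight at most $L$ is replaced by the route given by Definition~\ref{def:fund}. Any other piece is a single edge $uv$ with $d_H(u,v)\ge d(u,v)>L$. We keep this edge; by tameness its cost is at most $m(u)$. Call the resulting walk $R(P)$. It has two properties.
\begin{itemize}
\item[(R1)] If each of $s,t$ is an anchor or an endpoint of $P$, then the part of $R(P)$ between them has weight at most $\alpha'd(s,t)+6L$.
\item[(R2)] The debt of $R(P)$ is at most $28\,\nu(U(P))$.
\end{itemize}
For (R1), the path $P[s,t]$ meets at most $d(s,t)/L+2$ blocks. It has at most three pieces per block, and each piece has additive error at most $b$. For (R2), the debt of a piece is at most $m(z)$ for the anchor $z$ of a block that it meets. Each block meets at most four pieces, so the total debt is at most $4\sum_z m(z)$, summed over the anchors. Anchors whose balls share a vertex are within distance $6L$ of each other. As $P$ is a shortest path, each vertex therefore lies in at most $7$ of these balls, and (R2) follows.

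\paragraph{The construction.}
Start with $H'=H$. From now on, debts refer to the current $H'$. For a shortest path $P$ with $w(P)\le L'$, let $\delta(P)$ be the least debt of an $(\alpha',122L)$-route between its endpoints. Call $P$ \emph{violating} if
\begin{equation}\label{eq:violating}
\Delta\cdot\delta(P)>\max_{z\in P}\nu(B_{H'}(z,3L')).
\end{equation}
While there is a violating path, choose one with the \emph{largest} value $\delta=\delta(P)$, and handle it as follows.

Let $x,y$ be the endpoints of $P$. A vertex $z\in P$ is \emph{cheap from $x$} if there is an $(\alpha',7L)$-route from $x$ to $z$ of debt less than $\delta/2$. Define \emph{cheap from $y$} in the same way. Since $\delta>0$, each endpoint is cheap from itself, and by the definition of $\delta$ no vertex is cheap from both. Let $P_1=P[x,u]$ be the longest prefix whose vertices are all cheap from $x$, and let $P_3=P[v,y]$ be the longest suffix whose vertices are all cheap from $y$. Then $u$ strictly precedes $v$. Put $P_2=P[u,v]$ and $U_i=U(P_i)$. Add the edges of $R(P_1)$, $R(P_2)$ and $R(P_3)$ to $H'$, and \emph{charge} every vertex of $U=U_1\cup U_2\cup U_3$ once. By (R2), this step costs at most $84\,\nu(U)$.

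By (R1), $\delta(P)=0$ after the step. Hence the process terminates, and at that point $\nu/\Delta$ funds $H'$ as required. As $H'$ grows, the left side of~\eqref{eq:violating} can only decrease and the right side can only increase. Therefore the chosen values $\delta$ are non-increasing. It remains to show that each vertex is charged $O(\Delta)$ times.

\paragraph{The prefix and the suffix have large measure.}
Let $u^+$ be the vertex following $u$ on $P$. By tameness, $R(P_1)$ can be extended to $u^+$ either by a path of $H$ of weight at most $L$, or by the edge $uu^+$ at cost at most $m(u)\le\nu(U_1)$. This gives an $(\alpha',7L)$-route from $x$ to $u^+$ of debt at most $29\,\nu(U_1)$. But $u^+$ is not cheap from $x$. Together with the symmetric argument for $P_3$, this shows that
\begin{equation}\label{eq:heavy}
\nu(U_1)\ge\delta/58\qquad\text{and}\qquad\nu(U_3)\ge\delta/58 .
\end{equation}

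\paragraph{Counting the charges.}
For $g\in V$ let
\[
\Lambda(g)=\left\{a\in V:\ d_{H'}(g,a)\le\min\{\alpha'd(g,a)+36L,\ 2L'+24L\}\right\}.
\]
This set only grows over time. Consider a step that charges $g$, so that $g\in B(z)$ for an anchor $z$ of $P_1$, $P_2$ or $P_3$.

\emph{After the step, $U\subseteq\Lambda(g)$.} Indeed, let $a\in B(s)$ for an anchor $s$ of one of the three paths. Applying (R1) at most three times gives $d_{H'}(g,a)\le\alpha'd(z,s)+24L$. Both required bounds follow, as $\alpha'\le2$ and $d(z,s)\le\min\{d(g,a)+6L,\,L'\}$.

\emph{Before the step, $\Lambda(g)$ is disjoint from $U_1$ or from $U_3$.} Suppose that $a\in\Lambda(g)\cap B(s)$ for an anchor $s$ of $P_1$. Then
\[
d_{H'}(s,z)\le6L+\alpha'(d(s,z)+6L)+36L\le\alpha'd(s,z)+54L .
\]
It follows that there is an $(\alpha',61L)$-route from $x$ to $z$ of debt less than $\delta/2$. If $z\in P_1$, this holds because $z$ is cheap from $x$. Otherwise $s$ precedes $z$, and we follow the cheap route to $s$ and continue inside $H'$. If $\Lambda(g)$ also met $U_3$, there would be such a route from $y$ to $z$ as well. Together they would form an $(\alpha',122L)$-route from $x$ to $y$ of debt less than $\delta$, a contradiction.

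By~\eqref{eq:heavy}, the step thus increases $\nu(\Lambda(g))$ by at least $\delta/58$. Suppose that $g$ is charged $p$ times, and let $\delta$ and $z$ belong to the last of these steps. The earlier steps had values at least $\delta$. Moreover, $\Lambda(g)\subseteq B_{H'}(z,2L'+27L)\subseteq B_{H'}(z,3L')$. So just before the last step, \eqref{eq:violating} gives
\[
(p-1)\frac{\delta}{58}\le\nu(\Lambda(g))\le\nu(B_{H'}(z,3L'))<\Delta\delta .
\]
Hence $p\le59\Delta$, and the total cost is at most $84\cdot59\,\Delta\,\nu(V)$.
\end{proof}

We now apply this lemma $h+1$ times.

\begin{lemma}\label{lem:complete}
Suppose that $\nu$ funds $H$ with parameters $(\alpha,b,L)$, where $\alpha+3b/L\le1+2\eps$. Suppose also that every edge $uv$ of $F$ is $L$-tame and has $d_H(u,v)\le D$. For any $\lambda\ge1$, one can add to $H$ edges of $F$ of total cost $O(\lambda\cdot\nu(V))$, so that every two vertices connected in $F$ are joined by a $\left(1+3\eps,O(\Gamma\cdot(D+L/\eps))\right)$-route of debt at most $\nu(V)/(2\lambda^k)$.
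\end{lemma}

\begin{proof}
Let $L_0=L$, let $L_i=q^{i-1}(D+732L/\eps)$ for $1\le i\le h$, and let $L_{h+1}=qL_h+w(F)$. For $i=0,\dots,h$, apply Lemma~\ref{lem:round} with the lengths $L_i,L_{i+1}$ and with $\Delta=2\lambda^{2^i}$. For $i\ge1$ all edges are $L_i$-tame, since $L_i\ge D$.

After round $0$ the multiplicative parameter is at most $1+2\eps$. Round $i\ge1$ increases it by $366L_{i-1}/L_i$, which is at most $\eps/2$ for $i=1$ and equals $\eps/(2h)$ for $i\ge2$. So it never exceeds $1+3\eps\le2$. The final additive parameter is $122L_h$.

The measure entering round $i$ is $\nu/(2^i\lambda^{2^i-1})$. Thus round $i$ costs $O(2^{-i}\lambda\,\nu(V))$, and these costs sum to $O(\lambda\,\nu(V))$. The final measure is at most $\nu/(2\lambda^k)$, because $k\le2^{h+1}-1$. Finally, every shortest path of $F$ has weight at most $L_{h+1}$.
\end{proof}

\subsection{Lightness of the spanner}\label{sec:light}

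In this subsection the costs are $c=w$. By~\eqref{eq:greedy}, a route in $G_W$ can avoid its missing edges by detours in $H_0\cap G_W$, and this adds at most $\sigma$ times its debt to its weight. We give two versions of the first phase. The simpler one suffices when $\eps$ is small compared to $1/k$.

\begin{lemma}\label{lem:light-nets}
For $0<\gamma\le1$, there is a subgraph of lightness $O(kn^{1/k}/\gamma)$ that contains $T$ and $O(\Gamma\cdot(k+\gamma/\eps))$-serves every scale $2^j\le2n$, $j\in\mathbb Z$. If only the scales $2^j\le1$ are required, lightness $O(n^{1/k})$ suffices.
\end{lemma}

\begin{proof}
Fix $W=2^j\le2n$. Let $F=G_W$ and $L=\gamma W$, let $N$ be an $L$-net of the tree $T$, and let $\nu=W\cdot\one_N$. Each vertex is joined to $N$ by a path of $T$ of weight at most $L\le W$, and this path lies in $H_0\cap F$. So every ball of radius $3L$ in $H_0\cap F$ has measure at least $W$. Consequently $\nu$ funds $H_0\cap F$ with parameters $(1,0,L)$, and all edges are $L$-tame.

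Apply Lemma~\ref{lem:complete} with $D=\sigma W$ and $\lambda=|N|^{1/k}$. The remaining debts are at most $W/2$, so the scale $W$ is served as claimed. The added weight is $O(W|N|^{1+1/k})$.

By Lemma~\ref{lem:net}, $|N|\le\min\{n,4n/(\gamma W)\}$. The scales $W\le1$ thus contribute $O(n^{1+1/k})$ in total, and the scales $W\le4/\gamma$ contribute $O(n^{1+1/k}/\gamma)$. A larger scale contributes $O(n^{1+1/k}/\gamma)\cdot(4/(\gamma W))^{1/k}$. These terms decay with ratio $2^{-1/k}$, so they sum to $O(kn^{1+1/k}/\gamma)$. Adding $w(H_0)=O(n^{1+1/k})$ completes the proof.
\end{proof}

The factor $k$ arises because every scale uses a measure as large as the whole MST. To avoid it, we maintain a tree that becomes lighter as the scale grows. The measure at each scale is then roughly the weight that the tree loses at that scale.

\begin{lemma}\label{lem:skeleton}
Let $r\ge2$, $F=G_r$ and $L=240\sigma r/\eps$. Let $S\subseteq F$ be a tree with $L<w(S)\le n$ such that $d_F(v,S)\le r$ for all $v\in V$. Then there are a tree $S'\subseteq F$ and a measure $\nu$ such that, with $\Phi=w(S)-w(S')$:
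\begin{itemize}
\item[(a)] $d_F(v,S')\le kL$ for all $v\in V$;
\item[(b)] $w(S'\setminus S)\le\Phi/\eps$, and in particular $\Phi\ge0$;
\item[(c)] $\nu(V)=O(\Phi+L+n/k)$;
\item[(d)] $\nu$ funds $(H_0\cap F)\cup S\cup S'$ with parameters $(1+\eps,35\sigma r,L)$.
\end{itemize}
\end{lemma}

We prove Lemma~\ref{lem:skeleton} in Appendix~\ref{app:skeleton}.

\begin{lemma}\label{lem:light-trees}
Let $K=240\sigma k/\eps$. There is a subgraph of lightness $O(n^{1/k}+1/\eps)$ that contains $T$ and, for every $W>0$, $O(\Gamma k/\eps^2)$-serves some scale in $[W,KW]$.
\end{lemma}

\begin{proof}
Start with $H_0$, and serve the scales $2^j\le1$ by Lemma~\ref{lem:light-nets} with $\gamma=1$. For $j\ge0$ let $r_j=2K^j$ and $L_j=240\sigma r_j/\eps$, so that $r_{j+1}=kL_j$. Let $S_0=T$.

As long as $w(S_j)>L_j$, apply Lemma~\ref{lem:skeleton} to $r_j$ and $S_j$. This gives a tree $S_{j+1}$, which we add to the subgraph, together with $\nu_j$ and $\Phi_j$. By~\eqref{eq:greedy}, every edge of $G_{r_j}$ is $L_j$-tame. Also $3\cdot35\sigma r_j/L_j\le\eps$. We may therefore apply Lemma~\ref{lem:complete} with $D=\sigma r_j$ and $\lambda_j=(n/r_j)^{1/k}\in[1,n^{1/k}]$. Since $\nu_j(V)=O(n)$, the remaining debts are $O(r_j)$, so the scale $r_j$ is $O(\Gamma k/\eps^2)$-served.

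At the first index with $w(S_j)\le L_j$ we stop. The graph $S_j\cup(H_0\cap G_{r_j})$ has diameter at most $L_j+2\sigma r_j$, so it $O(k/\eps)$-serves every scale $W\ge r_j$.

Over the indices before the stop we have $\sum_j\Phi_j\le n$, $\sum_jL_j\le2n$ and $\sum_j\lambda_j=O(kn^{1/k})$. By (b), the trees add weight at most $n/\eps$. By (c), the applications of Lemma~\ref{lem:complete} add weight
\[
O\Big(\sum_j\lambda_j\,(\Phi_j+L_j+n/k)\Big)=O(n^{1+1/k}).\qedhere
\]
\end{proof}

\subsection{Size of the spanner}\label{sec:size}

In this subsection all costs equal $1$, so the debt of a walk is its number of missing edges. The normalization of $T$ is not used, and the next lemma holds for every connected weighted graph.

\begin{lemma}\label{lem:size}
Let $Q=366k^2/\eps$ and $\theta>0$. There is a subgraph of size $O(n^{1+1/k})$ that $O(k\Gamma)$-serves every scale $\theta Q^j$, $j\in\mathbb Z$.
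\end{lemma}

\begin{proof}
Write $d=d_G$, and let $L_j=\theta Q^j$, $\rho_j=L_j/(5\sigma)$ and $F_j=G_{L_{j+1}}$. Among paths of weight at most $L_{j+1}$, the graphs $F_j$, $F_{j+1}$ and $G$ have the same shortest paths. In particular, by~\eqref{eq:greedy},
\begin{equation}\label{eq:local}
d_{H_0\cap F_j}(u,v)\le\sigma\, d(u,v)\qquad\text{whenever }d(u,v)\le L_{j+1}.
\end{equation}

\paragraph{Nets.}
Let $N_j=V$ when $\rho_j$ is smaller than every edge weight. For larger $j$, let $N_j$ be a $\rho_j$-net of $(N_{j-1},d)$. Each vertex $v$ has a representative $\pi_j(v)\in N_j$ with $d(v,\pi_j(v))\le\sum_{i\le j}\rho_i\le2\rho_j$.

For $i\le j$, let $A_{i,j}$ be the set of points of $N_i$ that are within distance $2L_{j+1}$ of another point of $N_i$. Note that $A_{j,j}\subseteq A_{i,j}$. The points of $N_{j+2}$ are more than $\rho_{j+2}\ge4L_{j+1}$ apart. Hence the points of $A_{i,j}\cap N_{j+2}$ have distinct such neighbors, all in $N_i\setminus N_{j+2}$. This gives $|A_{i,j}|\le2|N_i\setminus N_{j+2}|$. As the nets are nested, for every integer $s\ge0$,
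\begin{equation}\label{eq:sumA}
\sum_j|A_{j-s,j}|\le2(s+2)n .
\end{equation}

We claim that all edges $uv$ of $F_j$ are $L_j$-tame with respect to $H_0\cap F_j$ and $\one_{A_{j,j}}$. If $d(u,v)\le5\rho_j$, this follows from~\eqref{eq:local}. Otherwise $\pi_j(u)$ and $\pi_j(v)$ are distinct and at distance at most $L_{j+1}+4\rho_j$, so both lie in $A_{j,j}$. By~\eqref{eq:local}, they are within distance $L_j$ of $u$ and $v$, respectively, in $H_0\cap F_j$. This proves the claim.

\paragraph{A crude measure.}
Let $s=1+\lceil\log n\rceil$. We show that in $F_j$, the measure $\mu_j=\sigma\cdot\one_{A_{j-s,j}}$ funds $H_0\cap F_j$ with parameters $(1,L_{j-1},L_j)$.

Let $i=j-s$, and let $P$ be a shortest path from $x$ of weight at most $L_j$. Replace each edge of weight at most $5\rho_i$ by a path in $H_0\cap F_j$ of weight at most $L_i$. This adds at most $nL_i\le L_{j-1}$ to the weight. Let $X$ be the set of first endpoints of the other edges of $P$, so that the debt is at most $|X|$. The vertices of $X$ are more than $5\rho_i$ apart, so their representatives $\pi_i(u)$ are distinct. As in the previous paragraph, these representatives lie in $A_{i,j}$.

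If $X$ is nonempty, split it into at most $\sigma$ groups according to $\lfloor\sigma d(x,u)/L_j\rfloor$, and let $z$ belong to a largest group. By~\eqref{eq:local}, the representatives of this group lie in $B_{H_0\cap F_j}(z,3L_j)$. This ball therefore has $\mu_j$-measure at least $|X|$, as required.

\paragraph{Summable measures.}
Let $\Delta=2+(\log n)/k$. By~\eqref{eq:sumA}, $\sum_j\mu_j(V)=O(kn\log n)$. So there is a residue class $I$ modulo $k^2$ with $\sum_{t\in I}\mu_t(V)=O(\Delta n)$.

For each $t\in I$ we perform a separate run of $k^2$ rounds, starting from the graph $H_0\cap F_t$ and the measure $\nu^t_t=\mu_t$. For $j=t,\dots,t+k^2-1$, apply Lemma~\ref{lem:round} in $F_j$ to the measure $\nu^t_j$, with the lengths $L_j,L_{j+1}$ and the above $\Delta$, and set
\[
\nu^t_{j+1}=\nu^t_j/\Delta+\one_{A_{j+1,j+1}} .
\]
Funding for length $L_{j+1}$ carries over from $F_j$ to $F_{j+1}$, since the relevant shortest paths are the same. By induction, for $t\le j\le t+k^2$, all edges of $F_j$ are $L_j$-tame, and $\nu^t_j$ funds the current subgraph of $F_j$ with parameters
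\begin{equation}\label{eq:run}
\left(1+366(j-t)/Q,\ 122L_{j-1},\ L_j\right).
\end{equation}
These parameters satisfy $\alpha+3b/L\le1+366(k^2+1)/Q\le1+2\eps$.

For each $j$, let $\nu_j=\nu^t_j$, where $t\in I$ is the unique index with $t<j\le t+k^2$. Since $\Delta\ge2$,
\[
\sum_j\nu_j(V)\le\frac2\Delta\sum_{t\in I}\mu_t(V)+2\sum_j|A_{j,j}|=O(n).
\]
The number of edges added by all runs is
\[
O(\Delta)\cdot\Big(\sum_{t\in I}\mu_t(V)+\sum_j\nu_j(V)\Big)=O(\Delta^2n)=O(n^{1+1/k}),
\]
where the last step uses $(2+x)^2=O(2^x)$ for $x\ge0$.

\paragraph{Serving the scales.}
For each $j$, apply Lemma~\ref{lem:complete} in $F_j$ to $\nu_j$, with the parameters~\eqref{eq:run}, with $D=\sigma L_{j+1}$, and with $\lambda=\max\{1,\nu_j(V)\}^{1/k}=O(n^{1/k})$. The remaining debts are integers smaller than $1$, so they vanish. Thus the scale $L_{j+1}$ is $O(k\Gamma)$-served. These applications add $O(n^{1/k})\sum_j\nu_j(V)=O(n^{1+1/k})$ edges in total, and $H_0$ obeys the same bound.
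\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the first phase gives a subgraph $H_1\supseteq T$ of $G$ that $\beta_1$-serves a scale in $[W,K_1W]$ for every $0<W\le n$. Suppose that the second phase, run on the graph $H_1$, gives $H_2\subseteq H_1$ that $\beta_2$-serves a scale in $[W,K_2W]$ for every $W>0$. We output $H=H_2\cup T$. Its weight is at most $w(H_1)$, and its size exceeds that of $H_2$ by less than $n$.

Let $x\ne y$, and note that $W(x,y)\le d_G(x,y)\le n$. Choose a scale $W_1\in[W(x,y),K_1W(x,y)]$ served by $H_1$, and a scale $W_2\in[W_1,K_2W_1]$ served by $H_2$. Then
\begin{align*}
d_H(x,y)&\le(1+3\eps)\,d_{H_1\cap G_{W_1}}(x,y)+\beta_2W_2\\
&\le(1+9\eps)\,d_G(x,y)+K_1(2\beta_1+K_2\beta_2)\,W(x,y).
\end{align*}
So $H$ satisfies~\eqref{eq:spanner} with $\alpha=1+9\eps$ and $\beta=K_1(2\beta_1+K_2\beta_2)$. We choose the phases as follows.

\paragraph{Both items, when $\eps>1/k^2$.}
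Use Lemma~\ref{lem:light-trees}, and then Lemma~\ref{lem:size} with $\theta=1$. The size is $O(n^{1+1/k})$, the lightness is $O(n^{1/k}+1/\eps)$, and $\beta=(k/\eps)^{O(1)}\Gamma=O(h/\eps)^{h-1}$. The same argument applies whenever $\eps\ge k^{-O(1)}$.

\paragraph{The first item, when $\eps\le1/k^2$.}
Use Lemma~\ref{lem:light-nets} with $\gamma=k\eps$. This gives lightness $O(n^{1/k}/\eps)$, with $K_1=2$ and $\beta_1=O(k\Gamma)$. Let $H_2$ be the union of the subgraphs from Lemma~\ref{lem:size} for $\theta=k^a$, over the integers $0\le a\le\log_kQ$. There are $O(\log\frac2\eps)$ of them, and we get $K_2=k$ and $\beta_2=O(k\Gamma)$. Hence $\beta=O(k^2\Gamma)=O(h/\eps)^{h-1}$.

\paragraph{The second item, when $\eps\le1/k^2$.}
Use Lemma~\ref{lem:light-nets} with $\gamma=1$ and with $2k$ in place of $k$, which replaces $h$ by $h+1$. Then $K_1=2$ and $\beta_1=O(h/\eps)^{h+1}$, and the lightness is
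\[
O(kn^{1/(2k)})=O(k^2+n^{1/k})=O(1/\eps+n^{1/k}).
\]
Lemma~\ref{lem:size} with $\theta=1$ gives size $O(n^{1+1/k})$ and $K_2\beta_2=O(k^3\Gamma/\eps)$. Hence $\beta=O(h/\eps)^{h+1}$.

\medskip
Running the construction with $\eps/9$ in place of $\eps$ proves the theorem.\qed

\appendix

\section{Proof of Lemma~\ref{lem:skeleton}}\label{app:skeleton}

Write $d=d_F$, and recall that all edges of $F$ have weight at most $r$.

\paragraph{The tree $S'$.}
Let $Y$ be a $(kL/2)$-net of the tree $S$. By Lemma~\ref{lem:net},
\begin{equation}\label{eq:Y}
L|Y|\le L+4n/k .
\end{equation}
Let $w'(e)=w(e)$ for $e\in S$, and $w'(e)=(1+\eps)w(e)$ for the other edges of $F$. Let $S'$ be a connected subgraph of $F$ that contains $Y$ and has minimum $w'$-weight. It is a tree whose leaves lie in $Y$. Every vertex is within distance $r+kL/2\le kL$ of $Y$, which proves (a). Item (b) follows from $w(S')+\eps\,w(S'\setminus S)=w'(S')\le w(S)$. By minimality,
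\begin{equation}\label{eq:competitor}
w'(X)\ge w(S)-\Phi\qquad\text{for every connected }X\subseteq F\text{ containing }Y.
\end{equation}

Let $J$ consist of $Y$ and the vertices of degree at least $3$ in $S'$. Then $|J|\le2|Y|$. We claim that all $a,a'\in S'$ satisfy
\begin{equation}\label{eq:exchange}
\min\{d_{S'}(a,a'),\ d_{S'}(a,J)\}\le(1+\eps)\,d(a,a').
\end{equation}
To see this, walk in $S'$ from $a$ towards $a'$ until the first vertex of $J\cup\{a'\}$. Delete the edges and inner vertices of this path, and add a shortest $a$-$a'$ path of $F$. The result is connected and contains $Y$, so~\eqref{eq:exchange} follows from the minimality of $S'$.

\paragraph{The measure.}
Call a vertex \emph{remote} if its distance from $S'$ exceeds $10r$. For a remote vertex $v\in S$, let $\mu(v)$ be the total weight of the edges of $S$ incident to $v$. Let $\mu(v)=0$ for all other vertices, and set
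\[
\nu=20\mu+L\cdot\one_J .
\]
By~\eqref{eq:Y}, item (c) will follow once we show that $\mu(V)=O(\Phi+r|Y|)$.

Let $S_Y$ be the smallest subtree of $S$ containing $Y$. By~\eqref{eq:competitor}, $w(S\setminus S_Y)\le\Phi$. The edges of $S_Y$ split into at most $2|Y|$ paths whose inner vertices have degree $2$ in $S_Y$ and are not in $Y$. Cut each of these paths into \emph{segments} of weight in $[7r,8r]$ and one leftover of weight less than $7r$. A segment is \emph{far} if all its vertices are at distance more than $2r$ from $S'$. Let $f$ be the number of far segments. Every segment containing a remote vertex is far, so
\begin{equation}\label{eq:mu}
\mu(V)\le2\,(\Phi+8rf+14r|Y|).
\end{equation}

To bound $f$, delete the edges of all far segments from $S$. A component of the remaining forest is \emph{relevant} if it has a vertex within distance $r$ of $S'$. At most $f+1$ components contain a vertex of $S_Y$ that is not an inner vertex of a far segment. Every other component contains an inner vertex of a far segment and has no edge of $S_Y$. If such a component is relevant, its weight exceeds $r$. So there are at most $f+1+\Phi/r$ relevant components.

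Map each vertex of $S'$ to a nearest vertex of $S$. This map fixes $Y$, its image lies in relevant components, and it sends adjacent vertices to vertices at distance at most $3r$. Since $S'$ is connected, the components that meet the image can be joined into a connected graph by at most $f+\Phi/r$ paths, each of $w'$-weight at most $6r$. This graph contains $Y$, so~\eqref{eq:competitor} gives
\[
w(S)-\Phi\le w(S)-7rf+6r\,(f+\Phi/r).
\]
Thus $rf\le7\Phi$, and (c) follows from~\eqref{eq:mu}.

\paragraph{Funding.}
Let $H=(H_0\cap F)\cup S\cup S'$, so that $d_H\le\sigma d$ by~\eqref{eq:greedy}. Let $P$ be a shortest $x$-$y$ path of $F$ with $w(P)\le L$. If some $z\in P$ has $\nu(B_H(z,3L))\ge L$, then $P$ itself is the required route. So assume that
\begin{equation}\label{eq:poor}
\nu(B_H(z,3L))<L\qquad\text{for all }z\in P .
\end{equation}
For $z\in V$ and $0<\ell\le L$, let $S(z,\ell)$ be a subtree of $S$ of weight in $[\ell,\ell+r]$ that contains a vertex within distance $r$ of $z$. Since $w(S)>L$, it can be obtained by growing a subtree one edge at a time.

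Call a vertex of $S'$ a \emph{port} if it is within $H$-distance $L/10$ of a vertex of $P$. Every $z\in P$ has a port within this distance. Indeed, $S(z,L/20)$ lies in $B_H(z,3L)$, so by~\eqref{eq:poor} it has a vertex that is not remote. Hence
\[
d_H(z,S')\le\sigma r+(L/20+r)+10\sigma r\le L/10 .
\]
By~\eqref{eq:poor}, no vertex of $J$ is within $H$-distance $3L$ of $P$, so every port $a$ has $d_{S'}(a,J)>2.9L$. Any two ports $a,a'$ satisfy $d(a,a')\le1.2L$. Therefore~\eqref{eq:exchange} gives
\begin{equation}\label{eq:ports}
d_{S'}(a,a')\le(1+\eps)\,d(a,a')\le1.5L .
\end{equation}
In particular, $d_H(x,z)\le1.7L$ for all $z\in P$. It follows that $B_H(x,3L)$ contains every vertex within distance $3r$ of $P$ in $F$.

Call $z\in P$ \emph{close} if $d(z,S')\le13r$. If no vertex of $P$ is close, our route is $P$. Otherwise, let $u$ and $v$ be the first and last close vertices, and let $a$ and $a'$ be vertices of $S'$ nearest to them. These are ports, as $13\sigma r\le L/10$. The route follows $P$ from $x$ to $u$, goes to $a$ in $H$, to $a'$ in $S'$, to $v$ in $H$, and then follows $P$ to $y$. By~\eqref{eq:ports} and $\sigma\ge6$, its weight is at most
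\[
d(x,u)+26\sigma r+(1+\eps)(d(u,v)+26r)+d(v,y)\le(1+\eps)\,d(x,y)+35\sigma r .
\]

In both cases, the debt is at most the total weight of the edges of $P$ that have a non-close endpoint. Let $Z$ be a $6r$-net of the non-close vertices of $P$. Each of these edges lies within distance $7r$, along $P$, of a point of $Z$. So the debt is at most $14r|Z|$. For $z\in Z$, all vertices of $S(z,r)$ are within distance $3r$ of $z$. These subtrees are therefore pairwise disjoint, lie in $B_H(x,3L)$, and consist of remote vertices. Hence $\nu(B_H(x,3L))\ge20r|Z|$, which proves (d).\qed

\section{A lower bound on the lightness}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\lfloor1/(8\eps)\rfloor$ and $M=5\lceil2\beta/\eps\rceil$. Then $n>M^{t+1}$ and $\beta<\eps M/5$. The vertices are $0,\dots,n-1$. For each $0\le i\le t$, join consecutive multiples of $M^i$ by a \emph{level-$i$} edge of weight $(1-4i\eps)M^i$, which is at least $M^i/2$. The level-$0$ edges form an MST, of weight $n-1$. Let $H$ be a $(1+\eps,\beta\cdot W(\cdot,\cdot))$-spanner of this graph.

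Fix $1\le i\le t$ and an interval $I=[aM^{i+1},(a+1)M^{i+1}]\subseteq[0,n-1]$, with $a$ an integer. Let $\ell=M^{i+1}/5$, $x=aM^{i+1}+2\ell$ and $y=x+\ell$. Both $x$ and $y$ are multiples of $M^i$. An $x$-$y$ path through an endpoint of $I$ has weight at least $5\ell/2$. Any other $x$-$y$ path stays inside $I$, uses only levels up to $i$, and visits every multiple of $M^i$ between $x$ and $y$. So the unique shortest path consists of $\ell/M^i$ level-$i$ edges, and
\[
d_H(x,y)\le d_G(x,y)+\eps\ell+\beta M^i<d_G(x,y)+2\eps\ell<5\ell/2 .
\]
A shortest $x$-$y$ path of $H$ thus avoids the endpoints of $I$. Each of the $\ell/M^i$ edges that is missing from $H$ lengthens it by at least $4\eps M^i$, so fewer than half of them are missing. Hence $H$ has level-$i$ edges of total weight at least $\ell/4=M^{i+1}/20$ inside $I$.

For each $i$, these intervals cover at least half of $[0,n-1]$. Summing over the intervals and the levels gives lightness at least $t/40=\Omega(1/\eps)$.
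\end{proof}

\section{Sparse spanners for unweighted graphs}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
We keep the unit weights and do not normalize. Take $F=G$ with unit costs, $\nu=\one_V$ and $L=\eps\le\frac14$. Paths of weight at most $L$ have no edges, so $\nu$ funds $H_0$ with parameters $(1,0,L)$. Every ball has measure at least $1$, so all edges are $L$-tame.

If $\Gamma>n$, the connected graph $H_0$ already has additive error at most $\Gamma$. Otherwise, apply Lemma~\ref{lem:complete} with $D=\sigma$ and $\lambda=(n/\Gamma)^{1/k}$. Every pair then has a $(1+3\eps,O(k\Gamma))$-route with at most $\Gamma$ missing edges, and each of these edges can be replaced by a path of length at most $\sigma$ in $H_0$. We obtain a $(1+3\eps,O(k\Gamma))$-spanner by adding $O(n^{1+1/k}\Gamma^{-1/k})$ edges to $H_0$. Rescaling $\eps$ gives the first statement.

If $h\ge2$ then $\Gamma\ge1/\eps$. The union of the above spanners over $\eps=2^{-i}$, $i\ge2$, therefore has size
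\[
O(n^{1+1/k})\cdot\Big(1+\sum_{i\ge2}2^{-i/k}\Big)=O(kn^{1+1/k}).
\]
For any $0<\eps<1$, this union contains the spanner built for some $2^{-i}\in(\eps/8,\eps/4]$, which proves the second statement.
\end{proof}

\end{document}
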